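# The Capacity of Channels that Heat Up and Cool Down Slowly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian channel whose noise variance grows with a weighted sum of the past input powers, when the heat outlasts many symbols. For every log-convex cooling profile we determine the capacity, with or without feedback, up to an error that vanishes with the cooling rate $\epsilon$, uniformly in the SNR and in the strength of the heating. The worst-case error is $\epsilon^{2/3+o(1)}$. We determine to the same accuracy the capacity region of a chip with any number of thermally coupled links. For exponential cooling we also compute the term of order $\epsilon$ exactly, at every SNR, both with and without feedback.

## I. Introduction

Signalling on a chip dissipates energy, this energy warms the chip, and a warmer chip is noisier. Koch, Lapidoth, and Sotiriadis [1] captured this loop in a channel whose noise variance depends on the past inputs. They found the slope of its capacity at zero power [1] and gave conditions under which the capacity stays bounded as the power grows [2], [3]. How much information such a link carries at a given power has remained open.

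We answer this question in the regime in which circuits operate, where the thermal time constant spans many symbols. We do so for one link and for a whole chip of links that heat each other.

### A. Channel Model

A uniformly distributed message $M$ is mapped to real inputs $X_1^n=(X_1,\dots,X_n)$. With feedback, $X_k$ may also depend on $Y_1^{k-1}$. The outputs are

$$Y_k=X_k+\sqrt{T_k}\,U_k,\qquad T_k=\sigma^2+\sum_{j=1}^{k-1}\alpha_{k-j}X_j^2, \tag{1}$$

where $\{U_k\}$ are IID standard Gaussians, independent of $M$. We call $T_k$ the temperature and $\{\alpha_j\}$ the profile, and we assume $\alpha\triangleq\sum_j\alpha_j<\infty$. For any sequence $\{\xi_k\}$ we write

$$\langle \xi\rangle=\langle \xi_k\rangle\triangleq\frac1n\sum_{k=1}^n\mathsf E[\xi_k].$$

The power constraint is $\langle X^2\rangle\le P$, and $\mathrm{SNR}\triangleq P/\sigma^2$.

The profile is *log-convex* if it is positive and $\alpha_{j+1}/\alpha_j$ is nondecreasing. Its *cooling rate* is then $\epsilon\triangleq1-\alpha_2/\alpha_1$. Newton's law of cooling gives the *exponential* profile $\alpha_j=\alpha\epsilon(1-\epsilon)^{j-1}$ [3]. This profile is log-convex, as are mixtures of exponential profiles and power laws.

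A *chip* consists of $N$ nodes. Node $i$ carries a link $Y_{k,i}=X_{k,i}+\sqrt{T_{k,i}}\,U_{k,i}$ with its own message, its own receiver, and independent noise. The temperatures start at $\sigma^2$ and obey the heat equation

$$T_{k+1,i}-T_{k,i}=a_i\Big(X_{k,i}^2-\big[\mathsf L(\mathbf T_k-\sigma^2\mathbf 1)\big]_i\Big). \tag{2}$$

Here $1/a_i>0$ is a heat capacity and $\mathsf L$ is the matrix of thermal conductances. It is symmetric and positive definite, with nonpositive off-diagonal entries and nonnegative row sums. The inverse of such a matrix has nonnegative entries. The cooling rate is $\epsilon\triangleq\max_i a_i\mathsf L_{ii}<1$, and the power constraint is $\sum_i\langle X_{k,i}^2\rangle\le P$.

### B. Capacity

The capacities $C$ without feedback and $C_{\rm FB}$ with feedback are the suprema of the rates, in nats per channel use, at which the error probability can be made to vanish. The capacity region of a chip is the closure of its set of achievable rate vectors. Let

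$$\gamma\triangleq\frac{\mathrm{SNR}}{1+\alpha\,\mathrm{SNR}},\qquad C_0\triangleq\frac12\log(1+\gamma). \tag{3}$$

The Gaussian codebooks of [2] and the converse of [1] give

$$C_0\le C\le C_{\rm FB}\le C_0+\tfrac12\log(1+\alpha\,\mathrm{SNR}). \tag{4}$$

This gap does not shrink with $\epsilon$, and it is the upper bound that has the correct slope $(1+\alpha)/2$ at zero [1].

It is not evident that slow cooling makes $C_0$ the answer. The transmitter can send bursts while the chip is cold, and it can signal through the noise variance. In a related optical model, the analogous formula fails however long the memory is [4]. The work [5] on power scheduling under heating takes Shannon's formula in each slot as its model, so it gives no converse for (1).

### C. The Main Results

Let $\epsilon'\triangleq-\log(1-\epsilon)$ and $H_{\rm g}(x)\triangleq(1+x)\log(1+x)-x\log x$. Define

$$\Delta(\epsilon)\triangleq\frac{\epsilon'}2+\inf_{q>0}\Big\{\frac{q^2}{48}+H_{\rm g}\Big(\frac{\epsilon'}q\Big)\Big\}=O\Big(\big(\epsilon\log\tfrac1\epsilon\big)^{2/3}\Big). \tag{5}$$

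For example, $\Delta(10^{-6})<3\cdot10^{-4}$.

**Theorem 1.** *For every log-convex profile and every SNR,*

$$C_0\le C\le C_{\rm FB}\le C_0+\Delta(\epsilon). \tag{6}$$

In particular $C_{\rm FB}\le \mathrm{SNR}/2+\Delta(\epsilon)$. For fixed $\alpha$, the gain $1+\alpha$ found in [1] is therefore confined to SNRs of order at most $\Delta(\epsilon)$.

For a chip, let $\mathcal R(P)$ be the set of nonnegative vectors $(R_i)$ such that

$$R_i\le\frac12\log\Big(1+\frac{p_i}{\sigma^2+[\mathsf L^{-1}\mathbf p]_i}\Big),\qquad i=1,\dots,N,$$

for some $\mathbf p\ge0$ with $\sum_ip_i\le P$.

**Theorem 2.** *The capacity region of a chip contains $\mathcal R(P)$, even without feedback or cooperation. Conversely, suppose that $(R_i)$ is achievable when every input may depend on all messages and all past outputs. Then $\big((R_i-\Delta(\epsilon))^+\big)\in\mathcal R(P)$.*

The error per link depends neither on the number of links nor on their layout. Our third result gives the exact first correction to $C_0$. Define

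$$\delta\triangleq\alpha(1+\gamma)\epsilon,\quad \kappa\triangleq\frac{1+\alpha}{\alpha(1+\gamma)}>1,\quad \theta\triangleq\kappa-\sqrt{\kappa^2-1},\quad \nu\triangleq\frac{\sqrt{1+2\gamma}}{1+\gamma}. \tag{7}$$

**Theorem 3.** *Fix $\alpha>0$ and $\mathrm{SNR}>0$. For the exponential profile, as $\epsilon\downarrow0$,*

$$C=C_0+\frac\delta2\Big(\theta-\frac{\nu^2}{2\kappa}\Big)+o(\epsilon), \tag{8}$$

$$C_{\rm FB}=C_0+\frac\delta2(1+\nu)^2\,\theta+o(\epsilon). \tag{9}$$

Since $2\kappa\theta>1>\nu^2$, it follows that $C_0<C<C_{\rm FB}$ at every SNR once the cooling is slow enough.

Theorems 1 and 2 are proved in Section II, and Theorem 3 in Section III. Section IV treats high SNR and shows that the exponent $2/3$ in (5) cannot be improved.

## II. Proof of Theorems 1 and 2

Section II-A derives both converses from one lemma. Section II-B gives the direct parts.

### A. Upper Bound

Let $\mathcal F_k$ be generated by all messages and all noise variables up to time $k$. On any link of either model, $X_k$, $T_k$, and $T_{k+1}$ are $\mathcal F_{k-1}$-measurable. Moreover $T_k\ge T_1=\sigma^2$, and $\mathsf E T_k=O(n)$ for $k\le n+1$.

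**Lemma 1.** *If a link satisfies $T_{k+1}\ge(1-\epsilon)T_k$ for all $k$, then, as $n\to\infty$,*

$$\frac1nI(M;Y_1^n)\le\frac12\log\big(1+\langle X_k^2/T_{k+1}\rangle\big)+\Delta(\epsilon)+o(1). \tag{10}$$

*Proof.* We describe the temperature to the receiver with a dithered quantizer, as in [6]. Fix $q>0$, let $\Omega$ be uniform on $[0,1)$ and independent of $\mathcal F_n$, and set

$$J_k=\Big\lfloor\frac{\log T_k+k\epsilon'}q+\Omega\Big\rfloor,\qquad \log\hat T_k=q\big(J_k-\Omega+\tfrac12\big)-k\epsilon'.$$

Then $\log(\hat T_k/T_k)$ is uniform on $[-q/2,q/2]$ and independent of $\mathcal F_n$.

The variable $J_1$ is a function of $\Omega$. The increments $J_{k+1}-J_k$ are nonnegative integers, and $\langle J_{k+1}-J_k\rangle=\epsilon'/q+o(1)$. The largest entropy of a nonnegative integer variable of mean $x$ is $H_{\rm g}(x)$, which is concave. Hence

$$H(J_1^{n+1}|\Omega)\le nH_{\rm g}(\epsilon'/q)+o(n).$$

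We normalize $Y_k$ by the estimate of the *next* temperature:

$$h(Y_1^n)\le H(J_1^{n+1}|\Omega)+\sum_{k=1}^n\Big[h\big(Y_k/\hat T_{k+1}^{1/2}\big)+\tfrac12\mathsf E\log T_{k+1}\Big].$$

Since $U_k$ is independent of $\mathcal F_{k-1}$,

$$\Big\langle\frac{Y_k^2}{\hat T_{k+1}}\Big\rangle=\frac{\sinh(q/2)}{q/2}\Big\langle\frac{X_k^2+T_k}{T_{k+1}}\Big\rangle\le e^{q^2/24+\epsilon'}\big(1+\langle X_k^2/T_{k+1}\rangle\big).$$

Now bound each differential entropy by that of a Gaussian, apply Jensen's inequality, and subtract $h(Y_1^n|M)\ge\sum_k\frac12\mathsf E\log(2\pi eT_k)$. The logarithms of the temperatures telescope to $O(\log n)$. Optimizing over $q$ gives (10). ∎

*One link.* Kaluza's theorem [7] states that if $u_0=1,u_1,\dots$ is positive and log-convex, then $1/\sum_ju_jz^j=1-\sum_{j\ge1}f_jz^j$ with all $f_j\ge0$. For $u_j=\alpha_{j+1}/\alpha_1$ we get $f_1=1-\epsilon$ and $\sum_jf_j=1-\alpha_1/\alpha$. With $T_k=\sigma^2$ for $k\le0$, (1) becomes

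$$T_{k+1}=\sum_{j\ge1}f_jT_{k+1-j}+\frac{\alpha_1}\alpha\sigma^2+\alpha_1X_k^2. \tag{11}$$

Thus Lemma 1 applies. Divide (11) by $T_{k+1}$ and average. By Jensen's inequality, $\langle1/T_{k+1}\rangle\ge1/(\sigma^2+\alpha P)$, and for each fixed $j$,

$$\langle T_{k+1-j}/T_{k+1}\rangle\ge\exp\langle\log T_{k+1-j}-\log T_{k+1}\rangle=1-o(1).$$

Since all terms are nonnegative,

$$\limsup_{n\to\infty}\langle X_k^2/T_{k+1}\rangle\le\frac1\alpha\Big(1-\frac{\sigma^2}{\sigma^2+\alpha P}\Big)=\gamma.$$

Fano's inequality and (10) give the upper bound in (6).

*A chip.* Let $\mathbf b=\mathsf L\mathbf 1$ and $\mathsf W=\mathsf I-\operatorname{diag}(a_i)\mathsf L$. Both have nonnegative entries, and (2) reads

$$T_{k+1,i}=\sum_j\mathsf W_{ij}T_{k,j}+a_ib_i\sigma^2+a_iX_{k,i}^2. \tag{12}$$

As $\mathsf W_{ii}\ge1-\epsilon$, Lemma 1 applies to every link. Set

$$\gamma_i=\langle X_{k,i}^2/T_{k+1,i}\rangle,\qquad \tau_i=\exp\langle\log T_{k,i}\rangle\le\langle T_{k,i}\rangle.$$

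Summing (2) over $k$ gives $[\mathsf L(\langle\mathbf T\rangle-\sigma^2\mathbf 1)]_i\le\langle X_{k,i}^2\rangle$. Hence $\boldsymbol\tau$ is bounded in $n$, and $\mathbf b^{\mathsf T}(\boldsymbol\tau-\sigma^2\mathbf 1)\le P$. Pass to a subsequence along which all $\gamma_i$ and $\tau_i$ converge, and keep these names for the limits.

Dividing (12) by $T_{k+1,i}$ and using Jensen's inequality as before yields

$$1\ge\sum_j\mathsf W_{ij}\frac{\tau_j}{\tau_i}+\frac{a_ib_i\sigma^2}{\tau_i}+a_i\gamma_i.$$

This says that $\mathbf p\triangleq\mathsf L(\boldsymbol\tau-\sigma^2\mathbf 1)$ satisfies $p_i\ge\gamma_i\tau_i\ge0$. Moreover $\boldsymbol\tau=\sigma^2\mathbf 1+\mathsf L^{-1}\mathbf p$ and $\sum_ip_i=\mathbf b^{\mathsf T}(\boldsymbol\tau-\sigma^2\mathbf 1)\le P$. By Fano's inequality and (10),

$$R_i\le\tfrac12\log(1+p_i/\tau_i)+\Delta(\epsilon),$$

which is the converse in Theorem 2.

### B. Lower Bound

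As in [2], we draw independent IID Gaussian codebooks, with total power slightly below $P$. Consider a link of power $p$ whose steady temperature is $\tau$, that is, $\sigma^2+\alpha p$ or $\sigma^2+[\mathsf L^{-1}\mathbf p]_i$.

Extending the inputs to negative times makes the temperature stationary and ergodic, and changes $T_k$ by a term whose mean tends to zero. Hence $\frac1n\sum_k(Y_k-X_k)^2\to\tau$ and $\frac1n\sum_kY_k^2\to p+\tau$ in probability.

Let $\imath$ be the information density of the memoryless Gaussian channel with input variance $p$ and noise variance $\tau$. For the transmitted codeword, $\imath/n\to\frac12\log(1+p/\tau)$ in probability. For any other codeword, $\mathsf E[e^{\imath}\,|\,Y_1^n]=1$. By Markov's inequality and the union bound, threshold decoding achieves every rate below $\frac12\log(1+p/\tau)$. This completes the proof of Theorems 1 and 2. ∎

## III. Proof of Theorem 3

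Section III-A bounds the capacity in terms of the limiting fluctuations of the temperature. Section III-B finds the rate of a linear power control. Section III-C evaluates the two bounds and shows that they agree.

Throughout, $\delta$ is small. Constants $c$, and those implied by $O(\cdot)$, do not depend on $\delta$, $k$, or $n$. We scale the channel so that $\sigma^2+\alpha P=1$, and hence $P=\gamma$. Put $V=1+\gamma$, $\lambda=\kappa-1$, and $\mu=\kappa-\theta$. Then

$$2\kappa\theta=1+\theta^2,\qquad 2\mu\theta=1-\theta^2,\qquad \mu^2=\kappa^2-1. \tag{13}$$

Since $\kappa\delta=(1+\alpha)\epsilon$ and $\lambda\delta=\sigma^2\epsilon$, the temperature obeys

$$T_{k+1}=(1-\kappa\delta)T_k+\lambda\delta+\delta w_k,\qquad w_k\triangleq(X_k^2+T_k)/V. \tag{14}$$

### A. Upper Bound

Let $C_*$ stand for $C$ or $C_{\rm FB}$. We work along a sequence $\delta\to0$ that attains

$$\Lambda\triangleq\limsup_{\delta\to0}\frac{2C_*-\log V}\delta.$$

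By Fano's inequality, for each $\delta$ and all large $n$ there is an encoder with $I(M;Y_1^n)\ge n(C_*-\delta^2)$ whose last $\lceil\sqrt n\rceil$ inputs are zero. We choose $n\ge\delta^{-4}$ so large that $\mathsf ET_{n+1}\le1$. The power constraint gives $\langle T\rangle\le1$ and $\langle w\rangle\le1$.

*Step 1: An estimate of the temperature.* The receiver can compute

$$S_1=\sigma^2,\qquad S_{k+1}=(1-\kappa\delta)S_k+\lambda\delta+\delta Y_k^2/V. \tag{15}$$

Both $S_k$ and $T_k$ are at least $\lambda/\kappa$. The scaled error $e_k=(S_k-T_k)/\sqrt\delta$ satisfies

$$e_{k+1}=(1-\kappa\delta)e_k+\sqrt\delta\,m_k,\qquad m_k\triangleq Y_k^2/V-w_k. \tag{16}$$

Given $\mathcal F_{k-1}$, the variable $m_k$ has mean zero and variance $(4X_k^2+2T_k)T_k/V^2$. Its conditional absolute mean is at most $2w_k$, and its conditional fourth moment is at most $cw_k^2T_k^2$. In particular $\mathsf ES_k=\mathsf ET_k$.

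We claim that

$$\langle e^4/T^3\rangle=O(1),\qquad \langle e^2/T\rangle=O(1). \tag{17}$$

Write $\tilde e=(1-\kappa\delta)e_k$ and $T'=T_{k+1}$. Using $T_k\le2T'$ and $\delta w_k\le T'$,

$$\mathsf E[e_{k+1}^4|\mathcal F_{k-1}]\le\tilde e^4+c\delta w_k(\tilde e^2T'+T'^3)\le\tilde e^4\Big(1+\frac{\delta w_k}{T'}\Big)+c'\delta w_kT'^3.$$

By (14), $(1-\kappa\delta)T_k/T'\le1-\delta w_k/T'$. Since $(1+z)(1-z)^3\le1$ on $[0,1]$,

$$\mathsf E[e_{k+1}^4/T_{k+1}^3]\le(1-\kappa\delta)\,\mathsf E[e_k^4/T_k^3]+c'\delta\,\mathsf Ew_k.$$

Summing over $k$ gives the first claim in (17). The second follows by the Cauchy–Schwarz inequality.

*Step 2: An auxiliary output law.* Following the duality method of [8], we compare the output law with a law $Q$. Our choice is a GARCH model with Student innovations [9]. Let

$$\bar S_k=\frac{(1-\kappa\delta)S_k+\lambda\delta}{1-\delta},\qquad Z_k=\frac{Y_k}{\sqrt{V\bar S_k}},\qquad \ell(z)=\frac1\delta\log(1-\delta+\delta z^2),$$

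so that $S_{k+1}=\bar S_k\exp(\delta\ell(Z_k))$. Under $Q$, the $Z_k$ are IID with density proportional to $\exp(-\ell(z)/2)$. For $a>\frac12$,

$$\int(1-\delta+\delta z^2)^{-a}\,dz=(1-\delta)^{\frac12-a}\sqrt{\frac\pi\delta}\,\frac{\Gamma(a-\frac12)}{\Gamma(a)}.$$

Apply Stirling's series to the logarithm of this integral, and to its derivatives in $a$, at $a=1/(2\delta)$. It shows that the logarithm of the normalizing constant is $\frac12\log(2\pi e)+\frac\delta2+O(\delta^2)$, and that

$$\mathsf E_Q\ell=O(\delta),\qquad \mathsf E_Q\ell^2=2+O(\delta),\qquad \mathsf E_Q\ell^4=O(1).$$

Let $D_\delta=\frac1nD(P_{Y_1^n}\|Q)$ and

$$\psi_k=\log\frac{\bar S_k}{S_k}=\log\Big(1+\frac{\lambda\delta}{1-\delta}\Big(\frac1{S_k}-1\Big)\Big).$$

The average $\langle\psi\rangle+\delta\langle\ell(Z)\rangle$ telescopes to $O(1/n)$. Therefore

$$\frac2nI(M;Y_1^n)=\log V+\delta-2D_\delta-\frac{1-\delta}\delta\langle\psi\rangle+\Big\langle\log\frac ST\Big\rangle+O(\delta^2).$$

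As $S_k$ is bounded below,

$$\frac{1-\delta}\delta\psi_k\ge\lambda\Big(\frac1{S_k}-1\Big)-c\delta\frac{(S_k-1)^2}{S_k}.$$

As $\langle S\rangle\le1$, we have $\langle1/S-1\rangle\ge\langle(S-1)^2/S\rangle$. As $\langle S\rangle=\langle T\rangle$, we have $\langle\log(S/T)\rangle=\langle\phi(T)-\phi(S)\rangle$, where $\phi(z)=z-1-\log z$. Combining these facts,

$$\frac{2C_*-\log V}\delta\le1-\frac{2D_\delta}\delta+\langle F\rangle+O(\delta), \tag{18}$$

where

$$F_k\triangleq\frac1\delta\Big(\phi(T_k)-\phi(S_k)-(\lambda-c\delta)\frac{(S_k-1)^2}{S_k}\Big).$$

*Step 3: Good codes keep the temperature near one.* The function $z\mapsto\phi(z^2)$ has derivative $2(S_k-1)/\sqrt{S_k}$ at $z=\sqrt{S_k}$, and its second derivative is bounded for $z^2\ge\lambda/\kappa$. Also $(\sqrt{T_k}-\sqrt{S_k})^2\le\delta e_k^2/T_k$. Taylor's formula and Young's inequality give

$$F_k\le c\,\frac{e_k^2}{T_k}-\frac\lambda2\,\frac{(S_k-1)^2}{\delta S_k}. \tag{19}$$

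The left side of (18) is nonnegative by Theorem 1. Hence (17)–(19) imply

$$D_\delta=O(\delta),\qquad\langle(S-1)^2/S\rangle=O(\delta),\qquad\langle(T-1)^2/T\rangle=O(\delta). \tag{20}$$

For the last bound we used that $(z-1)^2/z$ and $(\sqrt z-1)^2$ are comparable on $z\ge\lambda/\kappa$.

Next we show that little energy is spent away from temperature one. For every $\zeta\in(0,1)$,

$$\big\langle w\,\mathbb 1\{|T-1|>2\zeta\}\big\rangle=O_\zeta(\delta). \tag{21}$$

Let $\Psi(z)$ be the Lebesgue measure of $[0,z]\setminus[1-\zeta,1+\zeta]$, and let $T_k^\circ=T_{k+1}-\delta w_k$. This value lies between $(1-\kappa\delta)T_k$ and $T_k$. For small $\delta$,

$$\Psi(T_k)-\Psi(T_k^\circ)\le\kappa\delta T_k\,\mathbb 1\{|T_k-1|>\zeta/2\},$$

$$\Psi(T_{k+1})-\Psi(T_k^\circ)\ge\tfrac13\delta w_k\,\mathbb 1\{|T_k-1|>2\zeta\}.$$

The difference of the left sides telescopes to an average of $O(1/n)$, so (21) follows from (20).

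By (20), $\langle|T-1|\rangle\to0$. By (14), therefore, $\langle w\rangle\to1$ and $\langle X^2\rangle\to\gamma$. Together with (21), this shows that the truncated conditional variance of $m_k$ satisfies

$$\omega_k\triangleq\frac{(4X_k^2+2T_k)\min\{T_k,2\}}{V^2}\le8w_k,\qquad\langle\omega\rangle\to2\nu^2. \tag{22}$$

*Step 4: Passing to the limit.* Let $\beta=0$ without feedback and $\beta=\nu$ with feedback, and put $g=1+\beta$. Define

$$s_k=\frac{\log S_k}{\sqrt\delta},\qquad\tilde s_k=-\frac{\psi_k}{\lambda\delta^{3/2}}.$$

Then $|\tilde s_k|\le c|s_k|$, and $\tilde s_k-s_k\to0$ uniformly for bounded $s_k$. The first equation below follows from (15). The second defines $y_k$, starting from $y_1=0$:

$$\begin{aligned}s_{k+1}&=s_k-\lambda\delta\tilde s_k+\sqrt\delta\,\ell(Z_k),\\ y_{k+1}&=y_k-\delta\big(\kappa y_k+\beta\theta(y_k+g\tilde s_k)\big).\end{aligned} \tag{23}$$

Since $(\log z)^2\le(z-1)^2/z$, (20) gives $\langle s^2\rangle=O(1)$. The sequence $y$ is a constant times a moving average of $\tilde s$, so $\langle y^2\rangle=O(1)$.

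Now draw $k$ uniformly from $\{1,\dots,n\}$. Along a subsequence, $D_\delta/\delta$ converges to some $\mathcal D$, and $(s_k,y_k,e_k)$ converges in law to a vector $(s,y,e)$ with finite second moments. Put

$$t=s-e,\qquad r=y+gs.$$

Thus $t$ is the limit of $(T_k-1)/\sqrt\delta$.

The variables $T_k$ tend to one in $L^1$, so they are uniformly integrable. By (17) and the Cauchy–Schwarz inequality, so are $e_k^2/T_k$. Hence so are $|e_k|\le e_k^2/T_k+T_k$. By (19), Fatou's lemma applies to (18) and gives

$$\Lambda\le1-2\mathcal D+\mathsf E\big[\tfrac12t^2-(\lambda+\tfrac12)s^2\big]. \tag{24}$$

*Step 5: A lower bound on $\mathcal D$.* We use the test-function argument of Donsker and Varadhan [10]. Let $f$ be smooth with compact support in $\mathbb R^2$, and write $f_k=f(s_k,y_k)$. This is a function of $Y_1^{k-1}$. The chain rule and the variational formula for relative entropy give

$$D_\delta\ge\Big\langle\tfrac12(f_{k+1}-f_k)-\log\mathsf E_Q\big[\exp\tfrac12(f_{k+1}-f_k)\,\big|\,Y_1^{k-1}\big]\Big\rangle.$$

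The first term telescopes to $O(1/n)$. The logarithm equals $\frac\delta2\mathcal Af(s_k,y_k)+o(\delta)$ uniformly, where

$$\mathcal Af=-\lambda s\,\partial_sf-(\kappa y+\beta\theta r)\,\partial_yf+\partial_s^2f+\tfrac12(\partial_sf)^2.$$

To see this, split (23) into its drift and its random step. The drift has size $O(\delta)(|s_k|+|y_k|)$. It therefore changes $f$ only on a fixed compact set, where a first-order expansion applies. The random step is expanded to second order using the moments of $\ell$ from Step 2, with a uniform remainder $O(\delta^{3/2})$. Thus

$$2\mathcal D\ge-\mathsf E[\mathcal Af(s,y)]. \tag{25}$$

The bound extends to quadratic forms $f$. Indeed, multiplying $f$ by dilates of a smooth cutoff keeps $|\mathcal Af|\le c(1+s^2+y^2)$, so dominated convergence applies.

For $f=\frac\theta{2g}r^2-\frac12s^2$, (13) gives

$$\mathcal Af=\theta g-1+(\lambda+\tfrac12)s^2-\frac{1+\beta\theta^2}{2g}r^2.$$

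With (24) and (25) we obtain the final upper bound

$$\Lambda\le\theta g+\mathsf E\Big[\frac{t^2}2-\frac{1+\beta\theta^2}{2g}r^2\Big]. \tag{26}$$

### B. Lower Bound

We send $X_k=\sqrt{p_k}\,G_k$, where the code letters $G_k$ are IID standard Gaussians and a linear filter sets the power $p_k$. Let $\bar\nu=\gamma/V$, so that $\nu^2+\bar\nu^2=1$, and let

$$A_k=\bar\nu(G_k^2-1),\qquad B_k=(2\sqrt\gamma\,G_kU_k+U_k^2-1)/V.$$

These are centered and uncorrelated, with variances $2\bar\nu^2$ and $2\nu^2$. The transmitter knows $A_k$. With feedback it learns $U_k$, and hence $B_k$, before time $k+1$.

Fix vectors $\mathbf a_1,\mathbf a_2$ and a matrix $\mathsf F$ whose eigenvalues have negative real parts. Let $\boldsymbol\xi_1=0$ and

$$\boldsymbol\xi_{k+1}=\boldsymbol\xi_k+\delta\mathsf F\boldsymbol\xi_k+\sqrt\delta\,(\mathbf a_1A_k+\mathbf a_2B_k).$$

Suppose that two fixed linear functions $t_k,v_k$ of $\boldsymbol\xi_k$ satisfy

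$$t_{k+1}=t_k+\delta(v_k-\kappa t_k)+\sqrt\delta\,A_k.$$

We take $p_k$ to be $\gamma+\sqrt\delta\,(Vv_k-t_k)$, clipped to $[0,2\gamma]$.

The counterpart of this filter in continuous time $u$ is the stationary solution $\boldsymbol\xi$ of

$$d\boldsymbol\xi=\mathsf F\boldsymbol\xi\,du+\mathbf a_1\,dA+\mathbf a_2\,dB,\qquad dt=(v-\kappa t)\,du+dA, \tag{27}$$

where $A$ and $B$ are independent Brownian motions with variance rates $2\bar\nu^2$ and $2\nu^2$. Define the observation $\eta$ by $\eta(0)=0$ and $d\eta=v\,du+dA+dB$.

**Lemma 2.** *Suppose that $\operatorname{Var}\big(v(u)\,|\,\boldsymbol\xi(0),\eta_0^u\big)\to\Sigma$ as $u\to\infty$. Then*

$$C_{\rm FB}\ge\frac12\log V+\frac\delta4\big(\mathsf Et^2-\mathsf Ev^2+\Sigma\big)-o(\delta).$$

*If $\mathbf a_2=0$, then the same bound holds for $C$.*

*Proof.* We first let the channel start at $T_1=1$. For random variables, $O(\cdot)$ refers here to every fixed moment norm, and the constants may depend on the filter.

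*Step 1: Linearization.* The vector $\boldsymbol\xi_k$ is centered, and Rosenthal's inequality gives $\boldsymbol\xi_k=O(1)$. Hence clipping changes $p_k$ by $O(\delta^3)$. The remainder $\varrho_k=T_k-1-\sqrt\delta\,t_k$ obeys

$$\varrho_{k+1}=(1-\epsilon)\varrho_k+\frac\delta V(p_k-\gamma)(G_k^2-1)+O(\delta^4).$$

The middle term is a martingale difference of size $O(\delta^{3/2})$. So $\mathsf E\varrho_k=O(\delta^3)$, and Burkholder's inequality gives $\varrho_k=O(\delta)$. Moreover

$$(p_k+T_k)/V=1+\sqrt\delta\,v_k+\varrho_k/V+O(\delta^3).$$

Since $T_k\ge\sigma^2$, Taylor's formula yields

$$\frac12\mathsf E\log\Big(1+\frac{p_k}{T_k}\Big)=\frac12\log V+\frac\delta4\mathsf E[t_k^2-v_k^2]+O(\delta^{3/2}). \tag{28}$$

The second moments on the right converge to those of (27), uniformly over $k\ge\delta^{-2}$.

*Step 2: A decomposition.* Let

$$W_k=\frac{\sqrt{T_k}\,G_k-\sqrt{p_k}\,U_k}{\sqrt{p_k+T_k}}.$$

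Given the past $(G_1^{k-1},U_1^{k-1})$, the variables $Y_k$ and $W_k$ are independent centered Gaussians of variances $p_k+T_k$ and $1$. This past is in one-to-one correspondence with $(Y_1^{k-1},W_1^{k-1})$. Hence the $W_k$ are IID, and $h(Y_1^n|W_1^n)=\sum_k\frac12\mathsf E\log\big(2\pi e(p_k+T_k)\big)$. It follows that

$$I(G_1^n;Y_1^n)=\sum_{k=1}^n\frac12\mathsf E\log\Big(1+\frac{p_k}{T_k}\Big)+I(W_1^n;Y_1^n). \tag{29}$$

*Step 3: The last term of (29).* Fix $u_0>0$ and cut time into blocks of $\lfloor u_0/\delta\rfloor$ symbols. By the chain rule, $I(W_1^n;Y_1^n)$ is at least the sum over blocks of $I(\mathbf W;\mathbf Y,\boldsymbol\xi_{k_0})$. Here $\mathbf W$ and $\mathbf Y$ are the variables of a block, and $k_0$ is its first index.

Let $\delta\to0$ with any choice of $k_0\ge\delta^{-2}$. Summing over the first $\lfloor u/\delta\rfloor$ symbols of the block, define

$$\eta_\delta(u)=\sqrt\delta\sum_k\Big(\frac{Y_k^2}V-1\Big),\qquad\chi_\delta(u)=\sqrt\delta\sum_k\frac{2\sqrt{\bar\nu}\,Y_kW_k+W_k^2-1}V.$$

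The summands have conditional means $\sqrt\delta\,v_k+O(\delta)$ and $0$, respectively. After centering, they differ from $A_k+B_k$ and from $A_k/\bar\nu-\bar\nu(A_k+B_k)$ by martingale differences of size $O(\sqrt\delta)$.

Up to vanishing errors, $(\boldsymbol\xi_{k_0},\eta_\delta,\chi_\delta)$ is thus linear in the IID pairs $(A_k,B_k)$. By Lyapunov's central limit theorem, its finite-dimensional laws converge to those of $(\boldsymbol\xi(0),\eta,\chi)$, where

$$\chi=A/\bar\nu-\bar\nu(A+B).$$

This is a Brownian motion of variance rate $2\nu^2$, independent of $A+B$.

Now replace $\mathbf W$ by an independent copy. The $Y_k$ have bounded moments, and $\delta\sum_kY_k^2\to Vu$ in probability. Apply the same theorem conditionally on $(\mathbf Y,\boldsymbol\xi_{k_0})$. It shows that $\chi_\delta$ has the same limit law as before, but is now asymptotically independent of $(\boldsymbol\xi_{k_0},\eta_\delta)$.

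Relative entropy does not increase under processing, and it is jointly lower semicontinuous under weak convergence [11]. Refining the finite set of sampling times therefore gives

$$\liminf_{\delta\to0}I(\mathbf W;\mathbf Y,\boldsymbol\xi_{k_0})\ge I\big(\chi_0^{u_0};\eta_0^{u_0}\,\big|\,\boldsymbol\xi(0)\big)=\frac14\int_0^{u_0}\operatorname{Var}\big(v(u)\,|\,\boldsymbol\xi(0),\eta_0^u\big)\,du.$$

The equality is the formula of Kadota, Zakai, and Ziv [12]. It concerns a finite-energy signal observed in white noise of unit intensity, where the signal depends causally on the output and on a message independent of the noise. It states that the mutual information between message and output is half the integrated causal mean-square error. Here the noise $A+B$ has intensity two and the message is $\chi$. Substituting $dA+dB=d\eta-v\,du$ in (27) shows that $v$ is a causal linear function of $(\boldsymbol\xi(0),\chi,\eta)$, as required.

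Letting $u_0\to\infty$, we obtain

$$\liminf_{\delta\to0}\,\liminf_{n\to\infty}\frac{I(W_1^n;Y_1^n)}{n\delta}\ge\frac\Sigma4. \tag{30}$$

*Step 4: Coding.* Fix $\delta$ and condition on $\sum_kG_k^2\le2n$. The complementary event is exponentially rare, and $p_k\le2\gamma$. By the Gaussian bound on differential entropy, the conditioning costs $o(n)$ in mutual information. It adds $o(n)$ to the energy, and it ensures that $T_{n+1}=O(n)$ surely.

Since $\sigma^2<1$, a fixed number $O(\log n)$ of silent symbols now brings the temperature below one. The transmitter knows the temperature, and it restores the value one exactly by a single pulse of energy at most $1/(\alpha\epsilon)$. Such a pulse also prepares the first frame.

Successive frames thus form a memoryless channel from $G_1^n$ to $Y_1^n$, whose input cost is the expected energy. The coding theorem for such channels [13, Ch. 7] shows that the rate $\liminf_n\frac1nI(G_1^n;Y_1^n)$ can be approached with power $\gamma+O(\delta^3)$. Staying silent for a fraction $O(\delta^3)$ of the time removes the excess power. No feedback is used if $\mathbf a_2=0$. The lemma follows from (28)–(30). ∎

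### C. Asymptotic Analysis

*Upper bound without feedback.* Here $g=1$ and $r=s=t+e$, so (26) reads

$$\Lambda\le\theta-\mathsf E[te]-\tfrac12\mathsf Ee^2.$$

The temperature is a function of $M$, and $\mathsf E[e_k|M]=0$. So $e_k$ is orthogonal to every bounded continuous function of $(T_k-1)/\sqrt\delta$. Uniform integrability gives $\mathsf E[e|t]=0$, and hence $\mathsf E[te]=0$.

Let $\Xi_1=0$ and $\Xi_{k+1}=(1-\kappa\delta)^2\Xi_k+\delta\omega_k$. By (16), $\mathsf E[e_k^2|M]\ge\Xi_k$. By (14) and (22), $\Xi_k\le8T_k$. Averaging the recursion then gives $\langle\Xi\rangle\to\nu^2/\kappa$. Since $|\Xi_k/T_k-\Xi_k|\le8|T_k-1|$,

$$\mathsf Ee^2=\lim\langle e^2/T\rangle\ge\lim\langle\Xi/T\rangle=\nu^2/\kappa.$$

Thus $\Lambda\le\theta-\nu^2/(2\kappa)$.

*Upper bound with feedback.* Here $g=1+\nu$. By (16) and (23), $x_k=y_k+ge_k$ satisfies

$$x_{k+1}=x_k-\delta b_k+g\sqrt\delta\,m_k,\qquad b_k=\kappa x_k+\nu\theta(y_k+g\tilde s_k).$$

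Let $\Phi$ be the convex function with $\Phi(0)=0$ whose derivative is the identity clipped to $[-L,L]$. Its first-order Taylor remainder over a step $z$ is at most $\min\{z^2/2,\,2L|z|\}$. Using convexity for the drift, we get

$$\mathsf E[\Phi(x_{k+1})|\mathcal F_{k-1}]-\Phi(x_k)\le-\delta b_k\Phi'(x_k-\delta b_k)+\tfrac12g^2\delta\omega_k+4Lg\sqrt\delta\,w_k\mathbb 1\{T_k>2\}.$$

The left side has a nonnegative average, because $x_1=0$. The last term averages to $O(\delta^{3/2})$ by (21). The $b_k$ are uniformly integrable. Divide by $\delta$, let $\delta\to0$ using (22), and then let $L\to\infty$. For the limit $x=y+ge=r-gt$ this gives

$$\mathsf E[\kappa x^2+\nu\theta rx]\le g^2\nu^2.$$

Comparing coefficients with the help of (13) verifies the identity

$$\frac{t^2}2-\frac{1+\nu\theta^2}{2g}r^2=\frac\theta{g\nu}\big(\kappa x^2+\nu\theta rx\big)-\frac{1+g\theta^2}{2\nu}(r-t)^2.$$

Hence (26) gives $\Lambda\le\theta g+\theta g\nu=(1+\nu)^2\theta$.

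*Lower bound without feedback.* Let $a>0$ solve $\bar\nu^2(a^2+2\mu a)=1$. In Lemma 2 take $\boldsymbol\xi=(t,v)$ with

$$dv=-\mu v\,du+a\,dA.$$

Then $\mathsf Ev^2=a^2\bar\nu^2/\mu$. The spectral density of $t$ at angular frequency $z$ is

$$\frac{2\bar\nu^2\big(z^2+(\mu+a)^2\big)}{(z^2+\mu^2)(z^2+\kappa^2)}=\frac2{z^2+\mu^2}-\frac{2\nu^2}{z^2+\kappa^2},$$

so $\mathsf Et^2=1/\mu-\nu^2/\kappa$.

The filtering error $\Pi$ of $v$ starts at zero and obeys the Kalman–Bucy equation for correlated noises [14, Ch. 10],

$$\dot\Pi=-2\mu\Pi+2a^2\bar\nu^2-\tfrac12(\Pi+2a\bar\nu^2)^2.$$

The right side is positive at zero, so $\Pi$ converges to the larger root, $\Sigma=2(\theta-a\bar\nu^2)$. The equation itself then gives $\mathsf Ev^2-\Sigma=\theta^2/\mu$. By (13),

$$\mathsf Et^2-\mathsf Ev^2+\Sigma=2\theta-\nu^2/\kappa.$$

This matches the upper bound and proves (8).

*Lower bound with feedback.* The identity above suggests steering the temperature toward a quantity $r$ that the receiver can compute. Now take any $0<\beta<\nu$, and put $g=1+\beta$ and $K=2\kappa(\beta+\nu^2)/(\nu^2-\beta^2)$. In Lemma 2 take $\boldsymbol\xi=(t,r)$ with

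$$v=\theta r+K(t-r),\qquad dr=-(\kappa+\beta\theta)r\,du+g\,d\eta.$$

In terms of $j=t-r$, this is the stable system

$$dj=-(\kappa+\beta K)j\,du-\beta\,dA-g\,dB,\qquad dr=-\mu r\,du+g(Kj\,du+dA+dB).$$

Its stationary moments are

$$\mathsf Ej^2=\frac{\nu^2-\beta^2}\kappa,\qquad\mathsf E[jr]=0,\qquad\mathsf Er^2=\frac{g^2}\mu.$$

The process $r$ is a causal function of $\boldsymbol\xi(0)$ and $\eta$. The filtering error $\Pi$ of $j$ therefore obeys

$$\dot\Pi=-2(\kappa+\beta K)\Pi+2(\beta^2+2\beta\nu^2+\nu^2)-\tfrac12\big(K\Pi-2(\beta+\nu^2)\big)^2.$$

The right side equals $2\nu^2\bar\nu^2>0$ at zero, and it vanishes at $\Pi=\mathsf Ej^2$. Hence $\Sigma=K^2\mathsf Ej^2$, and

$$\mathsf Et^2-\mathsf Ev^2+\Sigma=(1-\theta^2)\frac{g^2}\mu+\mathsf Ej^2\ge2\theta g^2.$$

Letting first $\delta\to0$ and then $\beta\uparrow\nu$ matches the upper bound. This proves (9), and with it Theorem 3. ∎

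## IV. High SNR Results

It was shown in [2], [3] that the capacity is bounded in the SNR if $\liminf_j\alpha_{j+1}/\alpha_j>0$, and unbounded if $\alpha_{j+1}/\alpha_j\to0$. The second fact shows that Theorem 1 needs some assumption on the shape of the profile. For log-convex profiles, Theorem 1 locates the level at which the capacity saturates: with or without feedback, it is within $\Delta(\epsilon)$ of $\frac12\log(1+1/\alpha)$.

For a chip, the corresponding limit is a matrix inequality.

**Proposition 1.** *A nonnegative vector $(R_i)$ lies in $\mathcal R(P)$ for some finite $P$ if, and only if, $\mathsf L-\operatorname{diag}(e^{2R_i}-1)$ is positive definite.*

*Proof.* We use the Perron–Frobenius argument familiar from power control [15]. Let $\mathsf D=\operatorname{diag}(e^{2R_i}-1)$. The stated condition is equivalent to the nonnegative matrix $\mathsf L^{-1}\mathsf D$ having spectral radius below one.

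If $\mathbf p$ supports the rates and $\boldsymbol\tau=\sigma^2\mathbf 1+\mathsf L^{-1}\mathbf p$, then $\mathsf L^{-1}\mathsf D\boldsymbol\tau\le\mathsf L^{-1}\mathbf p<\boldsymbol\tau$ in every entry. So the radius is below one. Conversely, if it is, take $\boldsymbol\tau=\sigma^2\sum_{j\ge0}(\mathsf L^{-1}\mathsf D)^j\mathbf 1$ and $\mathbf p=\mathsf D\boldsymbol\tau$. ∎

With unlimited power, the supremum of the common rates of all links is therefore within $\Delta(\epsilon)$ of $\frac12\log(1+\lambda_{\min}(\mathsf L))$.

Finally, consider the example $\alpha_j=\rho^j$ of [1], for which $\epsilon=1-\rho$. Here $C_0\le\epsilon'/2$ at every SNR. The capacity is of larger order, because the temperature itself can carry the message.

**Theorem 4.** *For $\alpha_j=(1-\epsilon)^j$ and all sufficiently small $\epsilon$,*

$$\tfrac16\epsilon^{2/3}\le\sup_{\rm SNR}C\le\sup_{\rm SNR}C_{\rm FB}=O\Big(\big(\epsilon\log\tfrac1\epsilon\big)^{2/3}\Big).$$

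*In particular, the error in Theorem 1 is of optimal order up to the logarithmic factor.*

*Proof.* The upper bound follows from Theorem 1. For the lower bound, note that the excess temperature $H_k=T_k-\sigma^2$ obeys $H_{k+1}=\rho(H_k+X_k^2)$.

Fix a large $H$, and use frames of $m-1$ silent symbols followed by one pulse. One bit decides whether a frame starts with excess temperature $H$ or $\rho^mH$. Without the pulse, the next frame would start at or below $\rho^mH$. So the pulse can always set either level, and the power needed is finite.

The outputs at the silent times form a memoryless binary-input channel. As $H\to\infty$, its Bhattacharyya coefficient tends to

$$\mathcal B=\cosh(m\epsilon'/2)^{-(m-1)/2}.$$

The capacity of this channel is at least its cutoff rate [13, Ch. 5], so $\sup_{\rm SNR}C\ge\frac1m\log\frac2{1+\mathcal B}$. For $m=\lceil3\epsilon^{-2/3}\rceil$ we have $\mathcal B\to e^{-27/16}$ as $\epsilon\to0$, and $\frac13\log\frac2{1+e^{-27/16}}>\frac16$. ∎

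We do not know whether the logarithmic factor is needed.
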